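\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}

\begin{document}

\title[Determinant functors and t-structures]{A short proof of the
comparison theorem for determinant functors}
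\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Breuning proved that a triangulated category with a non-degenerate
bounded t-structure has the same determinant functors as its heart.
We give a short proof which involves no computation of signs. The
obstruction to extending a determinant functor from the heart is an
additive function on an exact category of braids of long exact
sequences, and it vanishes because every bounded braid is an iterated
extension of degenerate ones. We also include a brief construction of
the universal determinant functor, and recover the comparison of
$K_0$ and $K_1$.
\end{abstract}

\maketitle

\section{Introduction}

Determinant functors originate in the work of Knudsen and Mumford
\cite{KM} on perfect complexes. Deligne \cite{Deligne} and Knudsen
\cite{Knudsen} developed the theory for exact categories, and
Breuning \cite{Breuning} carried it over to triangulated categories.
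Breuning's comparison theorem \cite[Theorem 5.2]{Breuning} says that
if $\calE$ is the heart of a non-degenerate bounded t-structure on
$\calT$, then restriction of determinant functors
\begin{equation*}
\det(\calT,\calP)\to\det(\calE,\calP)
\end{equation*}
is an equivalence for every Picard category $\calP$. Our aim is to
give a simpler proof of this statement, in the same generality.

There is a natural candidate for the extension of a determinant
functor from $\calE$ to $\calT$: take the alternating product over
the cohomology objects, and treat a distinguished triangle by means of
its long exact sequence. The difficulty is the associativity axiom,
which relates the four long exact sequences of an octahedron. In
\cite[\S 5.4]{Breuning} it is checked by subdividing a large diagram,
using twenty-three auxiliary short exact sequences, with two of the
squares left to the reader.

We replace this computation by a d\'evissage. The four long exact
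sequences form a braid, and braids form an exact category. The two
sides of the associativity axiom are morphisms between determinant
functors \emph{on this exact category}, so their difference is
additive in short exact sequences of braids. The leftmost non-zero
entry of a braid generates a degenerate subbraid, and for a degenerate
braid associativity is just naturality. Hence the difference is zero.

It then remains to see that restriction is fully faithful. We extend a
morphism of determinant functors in the only possible way, and measure
its failure to respect a triangle by an element of an abelian group.
This element changes sign under rotation, and an induction shows that
it vanishes. In this way we also dispense with the determinant
functors on categories with translation, the sign lemmas, and the
results of \cite{BB} on which the proof in \cite{Breuning} depends.

Several ingredients are taken from earlier work. The formula for the
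extension is that of \cite[\S\S 5.2, 5.4]{Breuning}, and the octahedra
in \S\ref{subsection_completion} are those of \cite[Lemma 3.8 and
Prop.\ 5.11]{Breuning}. Lemmas \ref{lemma_zero}--\ref{lemma_nine} are
standard, cf.\ \cite[\S 4]{Deligne}, \cite[\S 1]{Knudsen} and
\cite[\S 3.2]{Breuning}; we include their proofs. Braids are classical
\cite{Wall}, and our filtration of a braid imitates the filtration of
a bounded acyclic complex which is familiar from the
Gillet--Waldhausen theorem \cite[1.11.7]{TT}. What appears to be new
is the proof of associativity by additivity on braids. The nearest
result in higher $K$-theory is Neeman's theorem of homological
functors \cite{Neeman}. Muro, Tonks and Witte \cite{MTW} relate
determinant functors to Neeman's $K$-groups and prove the
corresponding comparison for $K_1$, and Barwick \cite{Barwick} proves a
theorem of the heart for stable $\infty$-categories. None of these
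results enters our proof of the comparison theorem, which needs only
basic facts about Picard categories and t-structures.

Conventions are fixed in \S\ref{section_preliminaries}, and
\S\ref{section_definition} contains the definition of determinant
functors and four formal lemmas. In \S\ref{section_universal} we
reprove the other main result of \cite{Breuning}, the existence of
universal determinant functors. The comparison theorem is proved in
\S\ref{section_t_structure}, independently of
\S\ref{section_universal}.

\section{Preliminaries}
\label{section_preliminaries}

\subsection{Picard categories}

A Picard category $\calP$ is a symmetric monoidal groupoid in which
every object has a tensor inverse. We write $\one$ for the unit and
suppress the associativity and unit constraints. Monoidal functors are
understood to be strong and symmetric; between Picard categories, they
and their morphisms automatically respect units. See
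\cite[Chap.\ I]{Saavedra} for this background.

Let $\pi_0(\calP)$ be the group of isomorphism classes of objects and
$\pi_1(\calP)=\Aut(\one)$. The group $\pi_1(\calP)$ is abelian, and we
write it additively. By means of $\otimes$ it acts simply transitively
on each non-empty set $\Hom(x,y)$. Two parallel morphisms therefore
have a difference $\alpha-\beta\in\pi_1(\calP)$. Composition and
$\otimes$ are equivariant in each variable, so
\begin{equation}
\label{eqn_difference}
\begin{split}
\alpha\circ\alpha'-\beta\circ\beta'
 &=(\alpha-\beta)+(\alpha'-\beta'),\\
\alpha\otimes\alpha'-\beta\otimes\beta'
 &=(\alpha-\beta)+(\alpha'-\beta').
\end{split}
\end{equation}
In particular a common tensor factor can be cancelled from an equation
of morphisms.

\subsection{Octahedra}

Let $\calT$ be a triangulated category with translation automorphism
$T$. We often leave out the last arrow of a triangle. An
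\emph{octahedron} is a commutative diagram
\begin{equation}
\label{eqn_octahedron}
\begin{split}
\xymatrix@R=1em@C=1.4em{
A \ar[rr]\ar[dr] && C \ar[rr]\ar[dr] && Z \ar[rr]\ar[dr] && TX \\
& B \ar[ur]\ar[dr] && Y \ar[ur]\ar[dr] && TB \ar[ur] & \\
&& X \ar[ur]\ar[rr] && TA \ar[ur] && }
\end{split}
\end{equation}
in which $TA\to TB\to TX$ is the translate of $A\to B\to X$ and the
triangles
\begin{align*}
\Delta_1&: A\to B\to X\to TA, & \Delta_2&: A\to C\to Y\to TA,\\
\Delta_3&: B\to C\to Z\to TB, & \Delta_4&: X\to Y\to Z\to TX
\end{align*}
are distinguished. The diagram contains morphisms of triangles
$\Delta_1\to\Delta_2\to\Delta_3\to\Delta_4$, which are the identity on
$A$, $C$ and $Z$ respectively. By the octahedral axiom, any morphisms
$A\to B\to C$, with any choice of $\Delta_1,\Delta_2,\Delta_3$, belong
to an octahedron. We call it an octahedron on $A\to B\to C$.

Octahedra in an exact category are defined in the same way, except
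that $TA$, $TB$, $TX$ are deleted and the $\Delta_i$ are short exact
sequences.

\section{Determinant functors and their basic properties}
\label{section_definition}

In this section $\calC$ is an exact or a triangulated category, and a
\emph{sequence} in $\calC$ means a short exact sequence or a
distinguished triangle accordingly. The \emph{split sequences} of
$A\oplus B$ are $A\to A\oplus B\to B$ and $B\to A\oplus B\to A$, with
zero as last arrow in the triangulated case.

\subsection{The definition}

\begin{definition}
A determinant functor $f:\calC\to\calP$ consists of a functor $f$ from
the groupoid of isomorphisms of $\calC$ to a Picard category $\calP$,
and an isomorphism $f(\Delta):f(B)\to f(A)\otimes f(C)$ for each
sequence $\Delta:A\to B\to C$, subject to the following axioms.
\begin{enumerate}
\item[(i)] \textit{Naturality.} $f(\Delta)$ is natural in isomorphisms
of sequences.
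\item[(ii)] \textit{Associativity.} For each octahedron,
\begin{equation}
\label{eqn_assoc}
(f(\Delta_1)\otimes\id)\circ f(\Delta_3)
=(\id\otimes f(\Delta_4))\circ f(\Delta_2)
\end{equation}
as morphisms $f(C)\to f(A)\otimes f(X)\otimes f(Z)$.
\item[(iii)] \textit{Commutativity.} The values of $f$ on the two split
sequences of $A\oplus B$ differ by the symmetry
$f(A)\otimes f(B)\cong f(B)\otimes f(A)$.
\end{enumerate}
If $f,f'$ are determinant functors and $\lambda$ is a natural
isomorphism between their underlying functors, the \emph{defect} of
$\lambda$ on $\Delta:A\to B\to C$ is
\begin{equation*}
\delta(\Delta)=f'(\Delta)\circ\lambda_B-
(\lambda_A\otimes\lambda_C)\circ f(\Delta)\in\pi_1(\calP).
\end{equation*}
We call $\lambda$ a morphism $f\to f'$ if $\delta=0$. The resulting
groupoid is $\det(\calC,\calP)$.
\end{definition}

One can precompose determinant functors with exact functors and
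postcompose them with monoidal functors. Isomorphic exact functors give
isomorphic composites.

\subsection{Basic properties}

For a zero object $0$ there is a unique isomorphism $e:f(0)\to\one$
with $(\id\otimes e)\circ f(0\to0\to0)=\id$. We use it to identify
$f(0)$ with $\one$. By uniqueness, morphisms of determinant functors
respect this identification.

\begin{lemma}
\label{lemma_zero}
For an isomorphism $a:A\to B$ we have
$f(0\to A\xrightarrow{a}B)=f(a)$ and
$f(A\xrightarrow{a}B\to0)=f(a)^{-1}$.
\end{lemma}

\begin{proof}
Naturality reduces us to $a=\id_A$. Apply (\ref{eqn_assoc}) to the
evident octahedra on $0\to0\to A$ and on $A=A=A$. In each of them one
sequence is $0\to0\to0$ and the other three equal the sequence in
question, so the claim follows by cancellation.
\end{proof}

\begin{lemma}
\label{lemma_Picard}
The pointwise tensor product makes $\det(\calC,\calP)$ a Picard
category.
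\end{lemma}

\begin{proof}
Define $(f\otimes f')(\Delta)$ to be $f(\Delta)\otimes f'(\Delta)$
followed by the exchange of the two middle factors. By coherence,
$f\otimes f'$ is a determinant functor and the constraints of $\calP$
give morphisms of determinant functors. The unit is the constant
functor $\one$.

To invert $f$, choose objects $f^*(A)$ and isomorphisms
$\eta_A:\one\to f(A)\otimes f^*(A)$. Since tensoring with an object is
fully faithful, there are unique $f^*(a)$ and $f^*(\Delta)$ for which
$\eta$ is natural and has defect zero. Functoriality and the axioms
(i)--(iii) hold for $f$ and for $f\otimes f^*\cong\one$, hence for
$f^*$ by (\ref{eqn_difference}).
\end{proof}

The identification $(f\otimes f')(0)=\one$ is the product of those for
$f$ and $f'$, again by uniqueness.

\begin{lemma}
\label{lemma_nine}
Let $0\to F'\to F\to F''\to0$ be a short exact sequence of exact
functors from an exact category $\calC$ to an abelian category
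$\calA$, and let $g\in\det(\calA,\calP)$. Then the isomorphisms
$g(F'B\to FB\to F''B)$, for $B$ in $\calC$, form a morphism
$gF\to gF'\otimes gF''$ in $\det(\calC,\calP)$.
\end{lemma}

\begin{proof}
They are natural in $B$ by (i). A finite filtration of an object $M$
of $\calA$ gives an isomorphism from $g(M)$ to the product of the
values of $g$ on the successive quotients. By (ii) it can be computed
by inserting the steps of the filtration in any order.

Let $A\to B\to C$ be short exact in $\calC$, and consider the
subobjects $U=FA$ and $V=F'B$ of $M=FB$. Then $U\cap V=F'A$ and
$M/(U+V)=F''C$. The defect on $A\to B\to C$ is zero precisely if the
isomorphisms given by
\begin{equation*}
U\cap V\subseteq U\subseteq U+V\subseteq M
\quad\text{and}\quad
U\cap V\subseteq V\subseteq U+V\subseteq M
\end{equation*}
differ by the exchange of the two middle factors. If we insert $U$,
respectively $V$, last, this becomes axiom (iii) for
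$(U+V)/(U\cap V)=F''A\oplus F'C$.
\end{proof}

\begin{lemma}
\label{lemma_defect}
The defect of a natural isomorphism $\lambda$ takes equal values on
isomorphic sequences, and on the two split sequences of a direct sum.
For each octahedron,
\begin{equation}
\label{eqn_cocycle}
\delta(\Delta_1)+\delta(\Delta_3)=\delta(\Delta_2)+\delta(\Delta_4).
\end{equation}
\end{lemma}

\begin{proof}
Identify the underlying functors of $f$ and $f'$ by $\lambda$, so that
$\delta(\Delta)=f'(\Delta)-f(\Delta)$. Now subtract each axiom for $f$
from the same axiom for $f'$, using (\ref{eqn_difference}).
\end{proof}

\section{Universal determinant functors}
\label{section_universal}

A determinant functor $\calC\to\calV$ is \emph{universal} if, for all
$\calP$, composition with it is an equivalence from the category
$\Hom^\otimes(\calV,\calP)$ of monoidal functors to
$\det(\calC,\calP)$. The following is \cite[Theorem 4.3]{Breuning}. We
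too use generators and relations, but including a unit among the
generators makes the invertibility of objects immediate.

\begin{theorem}
\label{theorem_universal}
Each small triangulated category $\calT$ admits a universal
determinant functor $[\cdot]:\calT\to\calV$.
\end{theorem}

\begin{proof}
The objects of $\calV$ are the formal expressions built with $\otimes$
from a symbol $\one$ and symbols $[A]$, for $A$ in $\calT$. Consider
the formal arrows built by composition, inversion and $\otimes$ from
identities, associativity, unit and symmetry constraints, symbols $[a]$
and $[\Delta]$ for isomorphisms and distinguished triangles, and one
symbol $e:[0]\to\one$. Every determinant functor $f:\calT\to\calP$
evaluates these objects and arrows in $\calP$. Define the morphisms of
$\calV$ by identifying two parallel formal arrows whenever they have
the same value for all $\calP$ and $f$. Then $\calV$ is a symmetric
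monoidal groupoid and $[\cdot]$ satisfies the axioms of a determinant
functor, since the required identities hold under every evaluation. As
$[A]\otimes[TA]\cong[0]\cong\one$, the category $\calV$ is Picard.

Evaluation at $f$ is a monoidal functor whose composite with $[\cdot]$
is $f$. This gives essential surjectivity. Let $M,M':\calV\to\calP$ be
monoidal functors and $\lambda:M[\cdot]\to M'[\cdot]$ a morphism. There
is exactly one family $\kappa_x:M(x)\to M'(x)$ which is compatible
with $\one$ and $\otimes$ and has $\kappa_{[A]}=\lambda_A$. The class
of arrows for which $\kappa$ is natural is closed under composition,
inversion and $\otimes$. It contains the constraints because $M$ and
$M'$ are monoidal, and it contains all $[a]$ and $[\Delta]$ because
$\lambda$ is a morphism. It therefore contains
$\id_{[0]}\otimes e=[0\to0\to0]^{-1}$, and hence $e$ by cancellation.
So $\kappa$ is natural, which proves full faithfulness.
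\end{proof}

Following \cite{Breuning} we put $K_i(\calT)=\pi_i(\calV)$ for $i=0,1$.

\section{Triangulated categories with t-structure}
\label{section_t_structure}

\subsection{Statement of the theorem}

Let $(\calT^{\leq0},\calT^{\geq0})$ be a t-structure on $\calT$ with
heart $\calE$. We use the following facts from \cite[\S 1.3]{BBD}.

The heart is abelian. Each short exact sequence in $\calE$ extends
uniquely and functorially to a distinguished triangle, and all
distinguished triangles with vertices in $\calE$ arise in this way.
Applying the functoriality to
$\Delta_1\to\Delta_2\to\Delta_3\to\Delta_4$ shows that octahedra in
$\calE$ extend to octahedra in $\calT$. Hence determinant functors on
$\calT$ restrict to $\calE$.

Every object $A$ has a functorial truncation triangle
$\tau_{\leq0}A\to A\to\tau_{>0}A$. Up to isomorphism it is the only
distinguished triangle with middle vertex $A$, first vertex in
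$\calT^{\leq0}$ and third vertex in $\calT^{\geq1}$. There is a
cohomological functor $H^0:\calT\to\calE$, isomorphic to $\tau_{\leq0}$
on $\calT^{\geq0}$, and we put $H^n=H^0T^n$. The functor $H^n$ vanishes
on $\calT^{\leq0}$ for $n>0$ and on $\calT^{\geq0}$ for $n<0$.

The t-structure is \emph{non-degenerate} if
$\bigcap_n\calT^{\leq n}=\bigcap_n\calT^{\geq n}=0$. In that case an
object $A$ with $H^nA=0$ for all $n<0$ lies in $\calT^{\geq0}$, and an
object with $H^nA=0$ for all $n$ is zero \cite[Prop.\ 1.3.7]{BBD}. The
t-structure is \emph{bounded} if the number
$\ell(A)=\#\{n:H^nA\neq0\}$ is finite for all $A$.

\begin{theorem}[Breuning]
\label{theorem_main}
If $\calE$ is the heart of a non-degenerate bounded t-structure on a
triangulated category $\calT$, and $\calP$ is any Picard category, then
restriction $\det(\calT,\calP)\to\det(\calE,\calP)$ is an equivalence
of categories.
\end{theorem}

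\begin{corollary}
If moreover $\calT$ is small, then $K_i(\calT)$ is canonically
isomorphic to Quillen's group $K_i(\calE)$ for $i=0,1$.
\end{corollary}

\begin{proof}
By Theorem \ref{theorem_main}, the restriction of a universal
determinant functor $\calT\to\calV$ is universal on $\calE$. The target
of a universal determinant functor on a small exact category $\calE$
has $\pi_i\cong K_i(\calE)$ canonically for $i=0,1$, by
\cite[\S 4]{Deligne}; see also \cite{MTW}.
\end{proof}

We prove essential surjectivity in \S\S\ref{subsection_braids} and
\ref{subsection_extension}, and full faithfulness in
\S\ref{subsection_completion}.

\subsection{Braids}
\label{subsection_braids}

Let $\calG$ be the abelian category of graded objects
$A=(A^n)_{n\in\ZZ}$ of $\calE$ with almost all $A^n$ zero, and put
$(TA)^n=A^{n+1}$. A triangle $A\to B\to C\to TA$ in $\calG$ is
\emph{exact} if the long sequence
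$\cdots\to A^n\to B^n\to C^n\to A^{n+1}\to\cdots$ is exact. A
\emph{braid} is a commutative diagram (\ref{eqn_octahedron}) in $\calG$
whose triangles $\Delta_1,\dots,\Delta_4$ are exact. It is
\emph{degenerate} if one of $A$, $X$, $Z$ is zero.

Written out degree by degree, a braid is a commutative strip in
$\calE$
\begin{equation}
\label{eqn_strip}
\begin{split}
\xymatrix@R=1.1em@C=0.7em{
& A^n \ar[rr]\ar[dr] && C^n \ar[rr]\ar[dr] && Z^n \ar[rr]\ar[dr]
 && X^{n+1} \ar[dr] & \\
\cdots\;Y^{n-1} \ar[ur]\ar[dr] && B^n \ar[ur]\ar[dr]
 && Y^n \ar[ur]\ar[dr] && B^{n+1} \ar[ur]\ar[dr] && \cdots \\
& Z^{n-1} \ar[rr]\ar[ur] && X^n \ar[rr]\ar[ur]
 && A^{n+1} \ar[rr]\ar[ur] && C^{n+1} \ar[ur] & }
\end{split}
\end{equation}
with finitely many non-zero entries. The four long exact sequences are
its \emph{strands}, that is, the paths which alternately cross the
strip diagonally and follow one horizontal arrow. Horizontal
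translations of the strip and the reflection in its middle row permute
the strands.

The commutative strips with finitely many non-zero entries whose
strands are complexes form an abelian category. If two terms of a short
exact sequence in this category are braids, then so is the third, by
the long exact homology sequence. In particular the braids form an
exact category $\calB$.

\begin{lemma}
\label{lemma_devissage}
Every braid is an iterated extension of degenerate braids.
\end{lemma}

\begin{proof}
Let $\Theta$ be a non-zero braid, and $E$ a non-zero entry of
(\ref{eqn_strip}) such that all entries strictly to its left vanish.
We first determine the subdiagram $\Theta'$ generated by $E$. For this
purpose the symmetries of the strip allow us to assume that $E$ is
$A^n$ or $B^n$.

Suppose $E=A^n$. As $Y^{n-1}=0$, the object $E$ embeds in $C^n$, and
hence in $B^n$. It maps to zero in $X^n$ and $Y^n$, and hence in $Z^n$.
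So $\Theta'$ consists of copies of $E$ at $A^n,B^n,C^n$, joined by
isomorphisms.

Suppose $E=B^n$. As $Z^{n-1}=A^n=0$, the arrows $B^n\to C^n\to Y^n$ and
$B^n\to X^n$ are monomorphisms. Moreover $E$ maps to zero in $Z^n$ and
$A^{n+1}$. So $\Theta'$ consists of copies of $E$ at
$B^n,C^n,X^n,Y^n$, joined by isomorphisms.

In both cases each strand contains either none of these copies or two
consecutive ones, so $\Theta'$ is a braid. Exactly two copies lie in
the outer rows of the strip. All entries of the three objects $A$, $X$,
$Z$ lie in those rows, so $\Theta'$ is degenerate, whatever the
position of $E$. The braid $\Theta/\Theta'$ has fewer non-zero entries
than $\Theta$, and we conclude by induction.
\end{proof}

\subsection{Extension of determinant functors}
\label{subsection_extension}

Let $g\in\det(\calE,\calP)$ and let $g^*$ be an inverse of $g$ (Lemma
\ref{lemma_Picard}). The exact functors
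$A^{\ev}=\bigoplus_nA^{2n}$ and $A^{\od}=\bigoplus_nA^{2n+1}$ from
$\calG$ to $\calE$ give a determinant functor
\begin{equation*}
d:\calG\to\calP,\qquad d(A)=g(A^{\ev})\otimes g^*(A^{\od}).
\end{equation*}
Since $T$ exchanges even and odd parts, there is an isomorphism
$u:\one\to d\otimes dT$ in the Picard category $\det(\calG,\calP)$. We
fix one; any choice will do.

Let $\Delta:A\xrightarrow{a}B\xrightarrow{b}C\xrightarrow{c}TA$ be an
exact triangle in $\calG$. With $K=\ker a$, $I=\ker b$ and $J=\ker c$,
we have short exact sequences
\begin{equation}
\label{eqn_three}
K\to A\to I,\qquad I\to B\to J,\qquad J\to C\to TK.
\end{equation}
Define $d(\Delta)$ to be the composite
\begin{equation}
\label{eqn_def}
\begin{split}
d(B)\longrightarrow d(I)\otimes d(J)
&\longrightarrow d(K)\otimes d(I)\otimes d(J)\otimes d(TK)\\
&\longrightarrow d(A)\otimes d(C),
\end{split}
\end{equation}
where the first and last arrows come from (\ref{eqn_three}) and the
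middle arrow from $u_K$ and the symmetry. It is natural in isomorphisms
of exact triangles. If $c=0$, then $K=0$ and $u_K$ is the identity of
$\one$. In that case Lemma \ref{lemma_zero} and naturality show that
$d(\Delta)$ is the original value of $d$ on the short exact sequence
$A\to B\to C$.

\begin{proposition}
\label{proposition_assoc}
The isomorphisms $d(\Delta)$ satisfy (\ref{eqn_assoc}) for every braid.
\end{proposition}

\begin{proof}
For a braid $\Theta$ let $\omega(\Theta)\in\pi_1(\calP)$ be the
difference of the two sides of (\ref{eqn_assoc}). By Lemma
\ref{lemma_devissage} it is enough to show that $\omega$ is additive in
short exact sequences and zero on degenerate braids.

Regard $A,B,C,X,Y,Z$ as exact functors $\calB\to\calG$. The objects
$K,I,J$ of each triangle $\Delta_i$ are also exact functors of the
braid: each is both a kernel and a cokernel of morphisms between exact
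functors, and so is both left and right exact. For $\Delta=\Delta_i$,
all three arrows in (\ref{eqn_def}) are therefore morphisms in
$\det(\calB,\calP)$, the outer ones by Lemma \ref{lemma_nine} and the
middle one because $u$ is a morphism. Thus the two sides of
(\ref{eqn_assoc}) are morphisms $dC\to dA\otimes dX\otimes dZ$ in
$\det(\calB,\calP)$. Both have defect zero on a short exact sequence
$\Theta'\to\Theta\to\Theta''$, and subtracting these two equations
gives $\omega(\Theta)=\omega(\Theta')+\omega(\Theta'')$.

Now let $\Theta$ be degenerate. The two triangles which contain the
zero object are short exact sequences of the kind treated in Lemma
\ref{lemma_zero}. So (\ref{eqn_assoc}) reads
\begin{align*}
(d(B\to X)\otimes\id)\circ d(\Delta_3)
 &=d(\Delta_4)\circ d(C\to Y) &&\text{if }A=0,\\
(d(A\to B)^{-1}\otimes\id)\circ d(\Delta_3)
 &=(\id\otimes d(Y\to Z))\circ d(\Delta_2) &&\text{if }X=0,\\
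d(\Delta_1)\circ d(B\to C)^{-1}
 &=(\id\otimes d(X\to Y)^{-1})\circ d(\Delta_2) &&\text{if }Z=0.
\end{align*}
This is naturality for $\Delta_3\to\Delta_4$, $\Delta_2\to\Delta_3$ or
$\Delta_1\to\Delta_2$ respectively, which in the case at hand is an
isomorphism.
\end{proof}

\begin{proposition}
\label{proposition_surjective}
Restriction $\det(\calT,\calP)\to\det(\calE,\calP)$ is essentially
surjective.
\end{proposition}

\begin{proof}
Since the t-structure is bounded, $HA=(H^nA)_n$ defines a functor
$H:\calT\to\calG$. It commutes with $T$, and takes distinguished
triangles to exact triangles and octahedra to braids. Given $g$, form
$d$ as above and put $f(A)=d(HA)$ and $f(\Delta)=d(H\Delta)$. Then $f$
satisfies naturality, and it satisfies associativity by Proposition
\ref{proposition_assoc}. A split triangle goes to a split short exact
sequence with $c=0$, so commutativity for $f$ follows from that for
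$d$.

On $\calE$, the functor $H$ is isomorphic to the inclusion in degree
$0$, and takes each triangle to one with $c=0$. Hence
$f|_{\calE}\cong g\otimes\one\cong g$.
\end{proof}

\subsection{Completion of the proof}
\label{subsection_completion}

Let $f,f'\in\det(\calT,\calP)$ and let
$\lambda:f|_{\calE}\to f'|_{\calE}$ be a morphism. We have to show that
it has exactly one extension to a morphism $f\to f'$.

\begin{lemma}
\label{lemma_extend}
There is a unique extension of $\lambda$ to a natural isomorphism
between the underlying functors of $f$ and $f'$ whose defect vanishes
on
\begin{enumerate}
\item[(a)] the truncation triangles of the objects of $\calT^{\geq0}$,
and
\item[(b)] the triangles $A\to0\to TA\xrightarrow{\id}TA$, for $A$ in
$\calT$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda$ is given at two vertices of a triangle, exactly one value
at the third makes the defect zero. Call $A$ \emph{normalized} if
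$A\in\calT^{\geq0}$ and $H^0A\neq0$. Each non-zero object is uniquely
of the form $T^nA$ with $A$ normalized.

We define $\lambda$ by induction on $\ell$. The objects with $\ell=0$
are zero and lie in $\calE$. If $A$ is normalized, then
$\tau_{\leq0}A\in\calE$ and $\ell(\tau_{>0}A)<\ell(A)$, so (a)
determines $\lambda_A$. For $A\in\calE$ this is the given value,
because the truncation triangle lies in $\calE$. Then (b) determines
$\lambda_{T^nA}$ successively for $n=1,2,\dots$ and for
$n=-1,-2,\dots$. An isomorphism of normalized objects induces
isomorphisms of all the triangles used, so $\lambda$ is natural by the
same induction.

The triangles in (a) and (b) which we have not used are isomorphic to
triangles $0\to A\xrightarrow{\id}A$. All of these have defect zero by
Lemma \ref{lemma_zero}, since $\lambda_0$ is the identity of $\one$.
\end{proof}

\begin{proposition}
\label{proposition_defect}
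The defect $\delta$ of this extension vanishes on every distinguished
triangle $\Delta:A\xrightarrow{a}B\xrightarrow{b}C\to TA$.
\end{proposition}

\begin{proof}
Let $\Delta':B\to C\to TA\xrightarrow{-Ta}TB$ be the rotation of
$\Delta$. Take an octahedron on $A\to B\to C$ with $\Delta_1=\Delta$
and $\Delta_3=\Delta'$, and an octahedron on $A\to0\to C$ with
$\Delta_1=(A\to0\to TA)$ and $\Delta_3=(0\to C\to C)$. Since $ba=0$, we
may use the same $\Delta_2$ in both. The last arrow of $\Delta_4$ is
$-T(ba)=0$ in the first, and factors through $T0$ in the second. So the
two triangles $\Delta_4$ are isomorphic to the two split triangles of
$C\oplus TA$. Lemma \ref{lemma_defect} now gives
\begin{equation*}
\delta(\Delta)+\delta(\Delta')
=\delta(A\to0\to TA)+\delta(0\to C\to C)=0.
\end{equation*}
Hence we are free to rotate $\Delta$ in either direction.

We use induction on $\ell(A)+\ell(B)+\ell(C)$. If this is zero, then
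$\Delta$ lies in $\calE$. Otherwise rotate $\Delta$ until the first
non-zero term of its long exact sequence is $H^0A$. Then
$A,B\in\calT^{\geq0}$, and $E=\tau_{\leq0}A\to F=\tau_{\leq0}B$ is a
monomorphism in $\calE$ with $E\neq0$. Complete $E\to B$ to a
distinguished triangle $\Gamma:E\to B\to B'$. We have $H^0B'\cong F/E$
and $H^nB'\cong H^nB$ for $n\neq0$, so $B'\in\calT^{\geq0}$ and
$\ell(B')\leq\ell(B)$. The factorizations of $E\to B$ through $F$ and
through $A$ give two octahedra, with the following triangles.
\begin{equation*}
\begin{array}{c|c|c|c}
\Delta_1 & \Delta_2 & \Delta_3 & \Delta_4 \\ \hline
E\to F\to F/E & \Gamma & F\to B\to\tau_{>0}B
 & F/E\to B'\to\tau_{>0}B \\
E\to A\to\tau_{>0}A & \Gamma & \Delta & \tau_{>0}A\to B'\to C
\end{array}
\end{equation*}
In the first row $\Delta_1$ lies in $\calE$, while $\Delta_3$ and
$\Delta_4$ are, up to isomorphism, of type (a). So $\delta(\Gamma)=0$
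by (\ref{eqn_cocycle}). In the second row $\Delta_1$ is of type (a),
and $\delta(\Delta_4)=0$ by induction because
$\ell(\tau_{>0}A)<\ell(A)$. So $\delta(\Delta)=0$ by
(\ref{eqn_cocycle}).
\end{proof}

By Lemma \ref{lemma_extend} and Proposition \ref{proposition_defect},
restriction is fully faithful. Together with Proposition
\ref{proposition_surjective}, this proves Theorem \ref{theorem_main}.
\qed

\begin{thebibliography}{99}

\bibitem{Barwick}
C.~Barwick, \emph{On exact $\infty$-categories and the Theorem of the
Heart}, Compos.\ Math.\ \textbf{151} (2015), 2160--2186.

\bibitem{BBD}
A.~A.~Beilinson, J.~Bernstein and P.~Deligne, \emph{Faisceaux
pervers}, Ast\'erisque \textbf{100} (1982).

\bibitem{Breuning}
M.~Breuning, \emph{Determinant functors on triangulated categories},
J.\ K-Theory \textbf{8} (2011), 251--291. Our references follow the
numbering of arXiv:math/0610435.

\bibitem{BB}
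M.~Breuning and D.~Burns, \emph{Additivity of Euler characteristics in
relative algebraic $K$-groups}, Homology Homotopy Appl.\ \textbf{7}
(2005), no.~3, 11--36.

\bibitem{Deligne}
P.~Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp.\
Math.\ \textbf{67} (1987), 93--177.

\bibitem{Knudsen}
F.~F.~Knudsen, \emph{Determinant functors on exact categories and their
extensions to categories of bounded complexes}, Michigan Math.\ J.\
\textbf{50} (2002), 407--444.

\bibitem{KM}
F.~F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli
space of stable curves I: Preliminaries on ``det'' and ``Div''},
Math.\ Scand.\ \textbf{39} (1976), 19--55.

\bibitem{MTW}
F.~Muro, A.~Tonks and M.~Witte, \emph{On determinant functors and
$K$-theory}, Publ.\ Mat.\ \textbf{59} (2015), 137--233.

\bibitem{Neeman}
A.~Neeman, \emph{$K$-theory for triangulated categories $3\frac12$ (A),
(B): A detailed proof of the theorem of homological functors},
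$K$-Theory \textbf{20} (2000).

\bibitem{Saavedra}
N.~Saavedra Rivano, \emph{Cat\'egories tannakiennes}, Lecture Notes in
Math.\ \textbf{265}, Springer, 1972.

\bibitem{TT}
R.~W.~Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of
schemes and of derived categories}, The Grothendieck Festschrift III,
Birkh\"auser, 1990, 247--435.

\bibitem{Wall}
C.~T.~C.~Wall, \emph{On the exactness of interlocking sequences},
Enseign.\ Math.\ (2) \textbf{12} (1966), 95--100.

\end{thebibliography}

\end{document}
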